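\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Higher-Order Cheeger Inequality\\ for Nearly-Periodic Components in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vadhan and Zhang \cite{VZ} recently showed that every digraph has $\Omega(k)$ disjoint components of periodicity ratio $O(\sqrt{\lambda_k\log k})$, where $\lambda_k$ is the $k$-th eigenvalue of its rotated Laplacian, and that such components can be found in randomized polynomial time. We give a short, self-contained proof of both statements, with explicit constants.

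The main step bounds the probability that two correlated sequences of complex Gaussians attain their largest magnitudes at different indices. We prove this bound in one paragraph. The expected loss from using the first sequence's index in the second sequence can be computed exactly, and a wrong index loses at least the gap between the two largest values, which is exponentially distributed.
\end{abstract}

\section{Introduction}

Small eigenvalues of the normalized Laplacian of a graph indicate sparse cuts. Cheeger's Inequality \cite{AM,Alon} makes this precise for the second eigenvalue. The higher-order inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT} and of Louis, Raghavendra, Tetali and Vempala \cite{LRTV} give $\Omega(k)$ disjoint sets of edge expansion $O(\sqrt{\lambda_k\log k})$, and Li \cite{Li} has recently obtained this bound with exactly $k$ sets.

This paper concerns the analogous statement for periodicity. Let $G=(V,E)$ be a digraph on $n$ vertices with edge weights $w(u,v)\ge0$ and adjacency matrix $A(v,u)=w(u,v)$. Let $d_v>0$ be the sum of the weighted in-degree and out-degree of $v$, and let $D=\operatorname{diag}(d_v)$. For $p\in\N$ and $z=e^{2\pi\mathrm{i}/p}$, the \emph{rotated Laplacian} of $G$ is
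\[
L_z:=D^{-1/2}(D-zA-z^*A^*)D^{-1/2}.
\]
We write $0\le\lambda_1\le\dots\le\lambda_n$ for its eigenvalues. The role of edge expansion is played by the following generalization of Trevisan's bipartiteness ratio \cite{Tre}.

\begin{definition}[\cite{VZ}]
The \emph{$p$-periodicity ratio} of a nonzero $y\in\{0,z^0,\dots,z^{p-1}\}^n$ is
\[
\cP_p(y):=\frac{\sum_{u\to v}w(u,v)\,|y_u-zy_v|}{\sum_v d_v|y_v|}.
\]
\end{definition}

The ratio is small when little weight joins the support of $y$ to the rest of the graph and the edges inside the support nearly follow the cyclic order given by $y$. Lange, Liu, Peyerimhoff and Post related it to the spectrum, in the more general setting of cyclic signatures.

\begin{theorem}[\cite{LLPP}, Theorems 4.1 and 5.1]\label{thm:lange}
Some $y$ has $\cP_p(y)\le2\sqrt{2\lambda_1}$. For each $k\le n$, there are $k$ disjointly supported vectors of periodicity ratio $O(k^3)\sqrt{\lambda_k}$.
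\end{theorem}

\subsection{A short analysis of a spectral algorithm for many periodic components}

Vadhan and Zhang \cite[Theorems 1.5 and 1.6]{VZ} reduced the factor $k^3$ to $\sqrt{\log k}$ for $\Omega(k)$ vectors, and gave an algorithm that finds them. We reprove their result in the following form.

\begin{theorem}\label{thm:main}
For every weighted digraph $G$, every $p\in\N$ and every $2\le k\le n$, there are $\lceil k/144\rceil$ disjointly supported nonzero vectors $y\in\{0,z^0,\dots,z^{p-1}\}^n$, each satisfying
\[
\cP_p(y)\le128\sqrt{\lambda_k\log k}.
\]
A randomized polynomial-time spectral algorithm (Algorithm \ref{algo}) finds such vectors with probability at least $1/2$.
\end{theorem}

For $k=1$ the factor $\sqrt{\log k}$ has to be read as a constant, and the inequality is then the first part of Theorem \ref{thm:lange}.

The proof in \cite{VZ} rests on three technical results: a variance bound obtained from complex Hermite polynomials (their Section 5.2), a correlation inequality whose seven-page proof uses Rice distributions and Bessel functions (Appendix C), and a stability theorem for the index of a Gaussian maximum, proved through five lemmas (Appendix D).

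We keep their rule for partitioning the vertices, which sends each vertex to the Gaussian direction with the largest projection. We then weight the vertex by the length of its embedding vector rather than by that projection. This weight is not random, so no correlation inequality is needed. We also use more directions, which lets a union bound over three events replace the Hermite expansion. What remains is the stability theorem, and our main contribution is a one-paragraph proof of it.

\begin{theorem}\label{thm:stable}
Let $m\ge2$, and let $X_1,\dots,X_m,Z_1,\dots,Z_m$ be independent standard complex Gaussians. Let $Y_i=\rho_iX_i+\sigma_iZ_i$, where $|\rho_i|\le1$ and $\sigma_i=\sqrt{1-|\rho_i|^2}$, and put $\eta=\frac1m\sum_i\sigma_i^2$. Then
\[
\Pr\Big[\arg\max_i|X_i|\ne\arg\max_i|Y_i|\Big]\le2\sqrt{\eta\log m}.
\]
\end{theorem}

If the average of the $|\rho_i|$ is at least $1-\epsilon$, then $\eta\le2\epsilon$. Thus this is Theorem 1.7 of \cite{VZ} with constant $2\sqrt2$. The real analogue is due to Charikar, Makarychev and Makarychev \cite{CMM}.

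Several of our steps come from earlier work. The partition rule of \cite{VZ} is a complex version of the one in \cite{LRTV}. Sweeping each cell of a random partition by embedding length, and counting good cells through their mass, follows Louis and Makarychev \cite{LM}. They treat ordinary expansion, build the partition from orthogonal separators, and discard heavy sets; we use a second moment instead. Related partition arguments appear in \cite{LOT,Li}. Rounding phases by randomly rotated sectors is due to Lange et al.\ \cite{LLPP}. Finally, passing from a small expected loss and a margin to a small probability of disagreement, as we do for Theorem \ref{thm:stable}, is a familiar device in statistical learning \cite{Tsy}. We do not know of an earlier use of it for this theorem. None of these results is assumed below.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation, Section \ref{sec:algo} describes the algorithm, and Section \ref{sec:analysis} proves Theorems \ref{thm:main} and \ref{thm:stable}. Appendix \ref{app}, which is not needed for either theorem, shows that $k$ Gaussian directions suffice and that the same analysis can give $(1-\delta)k$ components.

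\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $x^*$ for the conjugate transpose, $\ip{x}{y}=x^*y$ for the inner product, and $\bar x=x/\|x\|$ for the normalization of a nonzero vector. The $i$-th standard basis vector is $e_i$, and $\I[\cdot]$ denotes an indicator. Expanding the squares shows that for $x\in\C^n$,
\begin{equation}\label{eq:form}
x^*(D-zA-z^*A^*)x=\sum_{u\to v}w(u,v)\,|x_u^*-zx_v^*|^2 .
\end{equation}

A standard exponential variable exceeds $t\ge0$ with probability $e^{-t}$. We need one classical fact about such variables.

\begin{fact}\label{fact:exp}
The maximum of $m\ge2$ independent standard exponentials has mean $H_m:=\sum_{j=1}^m1/j\le1+\log m$. The gap between the largest and the second largest is a standard exponential.
\end{fact}

Indeed, the minimum is exponential with mean $1/m$, and by memorylessness the other variables exceed it by $m-1$ independent standard exponentials. Both claims follow by induction.

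\section{A spectral algorithm for many nearly-periodic components}\label{sec:algo}

\subsection*{Spectral embedding}

Let the columns of $U\in\C^{n\times k}$ be orthonormal eigenvectors of $L_z$ for $\lambda_1,\dots,\lambda_k$. Let $F_v\in\C^k$ be the conjugate transpose of row $v$ of $D^{-1/2}U$. Then $\sum_vd_vF_vF_v^*=U^*U$ is the $k\times k$ identity. Taking the trace of this matrix and of its square gives
\begin{equation}\label{eq:iso}
\sum_vd_v\|F_v\|^2=k,\qquad\sum_{u,v}d_ud_v|\ip{F_u}{F_v}|^2=k.
\end{equation}
Summing \eqref{eq:form} over the columns of $D^{-1/2}U$ gives
\begin{equation}\label{eq:energy}
\sum_{u\to v}w(u,v)\,\|F_u-zF_v\|^2=\lambda_1+\dots+\lambda_k\le k\lambda_k.
\end{equation}

\subsection*{Gaussian random variables}

A standard complex Gaussian $X$ has density $e^{-|x|^2}/\pi$ on $\C$, so $|X|^2$ is a standard exponential. A standard complex Gaussian vector $g\in\C^k$ has independent coordinates of this kind. Its law is invariant under unitary maps, so its inner products with orthonormal vectors are independent standard complex Gaussians.

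\subsection*{Indices and labels}

For a nonzero $x\in\C$, let $\omega(x):=z^j$ when $\arg x\in[2\pi j/p,2\pi(j+1)/p)$. Given independent standard complex Gaussian vectors $g_1,\dots,g_m\in\C^k$, define the \emph{index} and the \emph{label} of a nonzero $a\in\C^k$ by
\[
i(a):=\arg\max_i|\ip{g_i}{a}|,\qquad \ell(a):=\omega\big(\ip{g_{i(a)}}{a}\big)\,e_{i(a)}\in\C^m .
\]
Ties and zero projections have probability zero, and we ignore them. Note that $\ell(a)=\ell(\bar a)$ and $\ell(za)=z\ell(a)$. We set $\ell(0):=0$.

\subsection{Main algorithm}

\begin{algorithm}[H]
\caption{Many periodic components by partitioning and sweeping}\label{algo}
Input: a digraph $G$ and integers $p\ge1$ and $2\le k\le n$.
\begin{enumerate}
\item \textbf{Spectral embedding:} compute the vectors $F_v$.
\item \textbf{Gaussian partition:} sample $g_1,\dots,g_m$ with $m=k^5$, and form the cells
\[V_i:=\{v: F_v\ne0,\ i(F_v)=i\}.\]
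\item \textbf{Sweep:} for $t\ge0$, define
\[y^{(i,t)}_v:=\ell(F_v)_i\cdot\I\big[\|F_v\|^2>t\big].\]
For each nonempty cell $V_i$, let $y^{(i)}$ minimize $\cP_p$ among the nonzero vectors $y^{(i,t)}$. Output every $y^{(i)}$ with $\cP_p(y^{(i)})\le128\sqrt{\lambda_k\log k}$.
\end{enumerate}
\end{algorithm}

Each $y^{(i)}$ lies in $\{0,z^0,\dots,z^{p-1}\}^n$ and is supported in $V_i$, so the supports are disjoint. The sweep examines at most $n$ distinct nonzero vectors in total, and $m\le n^5$, so the running time is polynomial.

\section{Analysis of Algorithm \ref{algo}}\label{sec:analysis}

We define the \emph{mass} $\mu_i$ and the \emph{cost} $\beta_i$ of a cell by integrating the denominator and the numerator of $\cP_p(y^{(i,t)})$ over $t$:
\[
\mu_i:=\int_0^\infty\sum_vd_v|y^{(i,t)}_v|\,dt=\sum_{v\in V_i}d_v\|F_v\|^2,
\qquad
\beta_i:=\int_0^\infty\sum_{u\to v}w(u,v)\,|y_u^{(i,t)}-zy_v^{(i,t)}|\,dt .
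\]
By \eqref{eq:iso}, we always have $\sum_i\mu_i=k$. For a nonempty cell, the second integrand is at least $\cP_p(y^{(i)})$ times the first, so $\cP_p(y^{(i)})\le\beta_i/\mu_i$. The theorem follows from two estimates.

\begin{lemma}\label{lem:bounds}
In Algorithm \ref{algo},
\begin{enumerate}
\item $\E\sum_i\mu_i^2\le9k$;
\item $\E\sum_i\beta_i\le16k\sqrt{\lambda_k\log k}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi=128\sqrt{\lambda_k\log k}$. By Markov's inequality, applied twice, with probability at least $1/2$ we have both
\[
\sum_i\mu_i^2\le36k\qquad\text{and}\qquad\sum_i\beta_i\le\phi k/2 .
\]
Assume both hold. Call a nonempty cell \emph{good} if $\beta_i\le\phi\mu_i$, and \emph{bad} otherwise. Every good cell contributes a vector to the output. The bad cells have total mass at most $k/2$; if $\phi=0$, there are none. So if $N$ is the number of good cells, Cauchy--Schwarz gives
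\[
(k/2)^2\le\Big(\sum_{i\text{ good}}\mu_i\Big)^2\le N\cdot36k .
\]
Hence $N\ge\lceil k/144\rceil$.
\end{proof}

\subsection{Preparation for the proof of Lemma \ref{lem:bounds}}

Both estimates reduce to statements about two unit vectors $a,b\in\C^k$. Write $b=\rho a+\sigma a'$, where $\rho=\ip{a}{b}$, $\sigma=\sqrt{1-|\rho|^2}$, and $a'$ is a unit vector orthogonal to $a$. Since $\|a-b\|^2=|1-\rho|^2+\sigma^2$, both $|1-\rho|$ and $\sigma$ are at most $\|a-b\|$. Put
\[
X_i=\ip{g_i}{a},\qquad Z_i=\ip{g_i}{a'},\qquad Y_i=\ip{g_i}{b}=\rho X_i+\sigma Z_i,\qquad I=i(a),\qquad J=i(b).
\]
The $X_i$ and $Z_i$ are $2m$ independent standard complex Gaussians. As $I$ is determined by $X=(X_1,\dots,X_m)$, the variable $Z_I$ is a standard complex Gaussian independent of $X$.

\subsection{Analysis of the denominator}

\begin{proposition}\label{prop:collide}
For unit vectors $a,b$, we have $\Pr[i(a)=i(b)]\le2/k+7|\ip{a}{b}|^2$.
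\end{proposition}

\begin{proof}
Let $s=\sqrt{\log k}$. If $I=J$, then $\max_i|Y_i|=|Y_I|\le|\rho||X_I|+|Z_I|$, so one of the events
\[
\max_i|Y_i|\le2s,\qquad|Z_I|>s,\qquad|\rho||X_I|>s
\]
occurs. The first has probability $(1-k^{-4})^{k^5}\le e^{-k}\le1/k$. The second has probability $1/k$. By Markov's inequality and Fact \ref{fact:exp}, the third has probability at most $|\rho|^2(1+5\log k)/\log k\le7|\rho|^2$.
\end{proof}

\begin{proof}[Proof of item 1 of Lemma \ref{lem:bounds}]
We sum over pairs with $F_u,F_v\ne0$ and use \eqref{eq:iso}:
\begin{align*}
\E\sum_i\mu_i^2&=\sum_{u,v}d_ud_v\|F_u\|^2\|F_v\|^2\Pr[i(F_u)=i(F_v)]\\
&\le\frac2k\Big(\sum_vd_v\|F_v\|^2\Big)^2+7\sum_{u,v}d_ud_v|\ip{F_u}{F_v}|^2=9k.\qedhere
\end{align*}
\end{proof}

\subsection{Analysis of the numerator}

\begin{proposition}\label{prop:label}
For unit vectors $a,b$, we have $\E\|\ell(a)-\ell(b)\|_1\le20\sqrt{\log k}\,\|a-b\|$.
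\end{proposition}

\begin{proof}
By the definition of the labels,
\[
\|\ell(a)-\ell(b)\|_1\le2\cdot\I[I\ne J]+|\omega(X_I)-\omega(Y_I)|.
\]
By Theorem \ref{thm:stable}, the first term has mean at most $4\sigma\sqrt{\log m}$.

For the second term, let $\theta\in[0,\pi]$ be the angle between $X_I$ and $Y_I$. Multiply all the $g_i$ by a common, independent, uniformly random complex number of modulus one. This preserves their joint law, leaves $I$ and $\theta$ unchanged, and rotates the pair $X_I,Y_I$ uniformly. The arc between the two rotated directions crosses on average $p\theta/2\pi$ sector boundaries, and at each one $\omega$ changes by $|1-z|\le2\pi/p$. So the second term has mean at most $\E\theta$.

Next, with $\zeta=Y_I/X_I=\rho+\sigma Z_I/X_I$, we have $\theta\le\pi|1-\zeta|$. This is trivial if $|1-\zeta|\ge1$; otherwise $\theta<\pi/2$ and $2\theta/\pi\le\sin\theta\le|1-\zeta|$. Since $\E|Z_I|\le1$ and $\E|X_I|^{-1}\le\E|X_1|^{-1}=\int_0^\infty t^{-1/2}e^{-t}dt=\sqrt\pi$, we get
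\[
\E\theta\le\pi\big(|1-\rho|+\sigma\sqrt\pi\big)\le9\|a-b\|.
\]
The total is at most $(4\sqrt{\log m}+9)\|a-b\|$, and $4\sqrt{5\log k}+9\le20\sqrt{\log k}$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of item 2 of Lemma \ref{lem:bounds}]
Fix an edge $u\to v$. Let $r\le R$ be the two lengths $\|F_u\|,\|F_v\|$, and let $\Delta=\|F_u-zF_v\|$. The sum $\sum_i|y_u^{(i,t)}-zy_v^{(i,t)}|$ equals $\|\ell(F_u)-\ell(zF_v)\|_1$ for $t<r^2$, equals $1$ for $r^2\le t<R^2$, and vanishes for $t\ge R^2$. Its integral over $t$ is therefore
\begin{equation}\label{eq:edge}
R^2-r^2+r^2\,\|\ell(F_u)-\ell(zF_v)\|_1 .
\end{equation}
We have $R-r\le\Delta$. If $r>0$, the identity $\Delta^2=(R-r)^2+rR\,\|\bar F_u-z\bar F_v\|^2$ also gives $r\|\bar F_u-z\bar F_v\|\le\Delta$. By Proposition \ref{prop:label}, the mean of \eqref{eq:edge} is at most
\[
(R+r)\Delta+20\sqrt{\log k}\;r\Delta\le\big(1+10\sqrt{\log k}\big)(R+r)\Delta .
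\]
Now we sum over the edges. By \eqref{eq:iso}, $\sum_{u\to v}w(u,v)(\|F_u\|+\|F_v\|)^2\le2\sum_vd_v\|F_v\|^2=2k$. Cauchy--Schwarz and \eqref{eq:energy} then give
\[
\E\sum_i\beta_i\le\big(1+10\sqrt{\log k}\big)\sqrt{2k}\,\sqrt{k\lambda_k}\le16k\sqrt{\lambda_k\log k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}
Let $I=\arg\max_i|X_i|$ and $J=\arg\max_i|Y_i|$, and consider the loss
\[
T:=|Y_J|^2-|Y_I|^2\ge0 .
\]
The $Y_i$ are independent standard complex Gaussians, so $\E|Y_J|^2=\E|X_I|^2=H_m$ by Fact \ref{fact:exp}. Given $X$, the mean of $|Y_I|^2$ is $(1-\sigma_I^2)|X_I|^2+\sigma_I^2$. By symmetry, $I$ is uniform and independent of $|X_I|$. Hence
\[
\E T=H_m-\big((1-\eta)H_m+\eta\big)=\eta(H_m-1)\le\eta\log m .
\]
If $I\ne J$, then $T$ is at least the gap $\Gamma$ between the two largest of the $|Y_i|^2$. By Fact \ref{fact:exp}, $\Gamma$ is a standard exponential. So for every $s>0$,
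\[
\Pr[I\ne J]\le\Pr[\Gamma\le s]+\Pr[T>s]\le s+\frac{\eta\log m}{s}.
\]
The infimum of the right side over $s$ is $2\sqrt{\eta\log m}$.
\end{proof}

\appendix

\section{Fewer directions and more components}\label{app}

We took $m=k^5$ only to keep Proposition \ref{prop:collide} elementary. Any $m\ge2$ can be handled with the following standard consequence of the Hermite expansion, versions of which are also used in \cite{LRTV,VZ}.

\begin{fact}[see \cite{OD}, Section 11.2]
Let $\xi,\xi'$ be $\rho$-correlated standard Gaussian vectors in $\R^d$, with $0\le\rho\le1$. If $f:\R^d\to\R$ is bounded, measurable and even, then $\E[f(\xi)f(\xi')]\le(\E f(\xi))^2+\rho^2\,\E[f(\xi)^2]$.
\end{fact}

Multiplying $b$ by a scalar of modulus one does not change $i(b)$, so we may assume $\rho=\ip ab\ge0$. Then $\sqrt2X$ and $\sqrt2Y$ are $\rho$-correlated standard Gaussian vectors in $\R^{2m}$. Apply the fact to the indicator that the $i$-th complex coordinate has the largest magnitude, which has mean $1/m$, and sum over $i$. This gives
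\[
\Pr[i(a)=i(b)]\le\frac1m+|\ip ab|^2 .
\]
The proofs of the two items of Lemma \ref{lem:bounds} now give, for every $m\ge2$,
\begin{equation}\label{eq:general}
\E\sum_i\mu_i^2\le k+\frac{k^2}{m},\qquad\E\sum_i\beta_i\le16k\sqrt{\lambda_k\log m}.
\end{equation}
In particular, Theorem \ref{thm:main} also holds when Algorithm \ref{algo} uses only $m=k$ directions, as in \cite{VZ}. A larger $m$ gives more components.

\begin{theorem}
Let $2\le k\le n$ and $0<\delta<1$. A randomized algorithm running in time polynomial in the input size and $1/\delta$ finds, with probability at least $1/2$, at least $(1-\delta)k$ disjointly supported vectors of periodicity ratio $O\big(\delta^{-1}\sqrt{\lambda_k\log(k/\delta)}\big)$.
\end{theorem}

\begin{proof}
Run Algorithm \ref{algo} with $m=\lceil4k/\delta\rceil$ and output threshold $\phi=128\,\delta^{-1}\sqrt{\lambda_k\log m}$. Define good and bad cells as before. Let $N$ be the number of good cells and $M$ the total mass of the bad cells. By \eqref{eq:general}, $\E M\le\delta k/8$ and $\E\sum_i\mu_i^2\le(1+\delta/4)k$. Since $1\ge2\mu_i-\mu_i^2$,
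\[
N\ge2(k-M)-\sum_i\mu_i^2,\qquad\text{and so}\qquad\E N\ge(1-\delta/2)k .
\]
As $N\le n$, we have $N\ge(1-\delta)k$ with probability at least $\delta k/(2n)$. It suffices to make $\lceil2n/(\delta k)\rceil$ independent runs and keep the largest output.
\end{proof}

Taking $\delta=1/(2k)$ gives $k$ vectors of periodicity ratio $O(k\sqrt{\log k})\sqrt{\lambda_k}$ in randomized polynomial time, which improves the factor $k^3$ in Theorem \ref{thm:lange}.

\end{document}
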